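\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Dulac's problem for Hopf singularities in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

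\begin{abstract}
Consider a real analytic vector field at $0\in\R^n$ whose linear part has a pair of non-zero imaginary eigenvalues, and let $c$ be the dimension of its center space. For $c\le 3$, whether or not the singularity is isolated, we prove that the small cycles and the singular points form an analytic set of revolution, and that each trajectory staying near $0$ tends to one cycle or to one singular point. In particular, there are no limit cycles near $0$. For every such linear part with $c\ge4$, we construct a polynomial vector field with an isolated singularity and infinitely many limit cycles collapsing to it. We also construct analytic examples in which these cycles are hyperbolic, and attracting if no eigenvalue has positive real part.
\end{abstract}

\maketitle

\section{Introduction and statements}

A \emph{cycle} of a vector field is a non-constant periodic trajectory. We call it a \emph{limit cycle} if some neighborhood of it contains no other cycle. A germ of vector field at a singular point has \emph{Dulac's property} if no sequence of limit cycles collapses to that point. In the analytic plane, this is the local form of the problem treated by Ilyashenko \cite{Ily} and \'Ecalle \cite{Eca}.

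In dimension three, Corral, Mart\'in Vega and Sanz S\'anchez \cite{CMS} established Dulac's property for analytic germs with an isolated singularity and a pair of non-zero imaginary eigenvalues. They showed that the small cycles, if there are any, fill finitely many subanalytic surfaces. Here we decide the question for every linear part having such a pair of eigenvalues, in every dimension.

Let $\HH^n_c$ be the family of germs $\xi$ of analytic vector fields vanishing at $0\in\R^n$ such that $D\xi(0)$ has eigenvalues $\pm bi$ with $b>0$, and has exactly $c$ eigenvalues on the imaginary axis, counted with multiplicity. We speak of a \emph{Hopf singularity of center dimension $c$}. The germs of \cite{CMS} are the elements of $\HH^3_2\cup\HH^3_3$ with an isolated singularity. As in that paper, the \emph{cycle-locus} $\CC_U(\xi)$ is the union of the cycles contained in a neighborhood $U$ of $0$.

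Our main theorem is the following. When $c=2$, the variable $z$ and the series $Z$ are to be omitted.

\begin{theorem}[Cycles and limit sets]\label{th:main}
Let $\xi\in\HH^n_c$ with $c\le3$. There are analytic coordinates $(w,z,v)\in\C\times\R^{c-2}\times\R^{n-c}$ and real convergent series $T,R,Z$ in $(|w|^2,z)$, with $T(0)=b$ and $R(0)=Z(0)=0$, such that the following holds for the analytic set
$$X=\{v=0,\ wR=0,\ Z=0\}$$
and for every sufficiently small open ball $U$ centered at $0$.
\begin{enumerate}[(a)]
\item At the points of $X$ we have $\xi=(iTw,0,0)$. Thus $X$ is a union of singular points and round cycles.
\item The $\omega$-limit set of a positive half-trajectory contained in $U$ is one singular point or one cycle of $X$. The same holds for $\alpha$-limit sets of negative half-trajectories.
\item $\CC_U(\xi)=(X\cap U)\setminus\{w=0\}$, and exactly one of the following cases occurs:
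\begin{enumerate}[(i)]
\item $\CC_U(\xi)$ is empty.
\item $\CC_U(\xi)$ is a disjoint union of $r\ge1$ connected invariant analytic surfaces $S_1,\dots,S_r$, which are regular, semianalytic and satisfy $\overline{S_j}\cap U=S_j\cup\{0\}$.
\item $c=3$, the set $X=\{v=0\}$ is an analytic center manifold, the $z$-axis is the singular locus, and all other trajectories of $X$ are cycles.
\end{enumerate}
\item If the singularity is isolated, then (iii) does not occur, the multiplicity $\mu=\dim_\R\R\{x\}/(\xi_1,\dots,\xi_n)$ is finite, and $r\le\mu$ in case (ii).
\end{enumerate}
\end{theorem}

By (b), every recurrent trajectory in $U$ is a cycle or a singular point. In particular, there are neither quasi-periodic tori nor horseshoes near $0$.

\begin{example}
The bound in (d) is attained for every $\mu\ge1$. The system $\dot w=iw$, $\dot z=\prod_{j=1}^{\mu}(z-j|w|^2)$ has multiplicity $\mu$, and its cycles fill the $\mu$ punctured paraboloids $z=j|w|^2$. The system $\dot w=iw$, $\dot z=0$ is in case (iii).
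\end{example}

The hypothesis $c\le3$ cannot be replaced by any weaker condition on the linear part of a Hopf singularity.

\begin{theorem}[Center dimension at least four]\label{th:counter}
Let $A$ be the linear part of an element of $\HH^n_c$ with $c\ge4$.
\begin{enumerate}[(1)]
\item There is a polynomial vector field with linear part $A$ and an isolated singularity at $0$ which has a sequence of limit cycles collapsing to $0$.
\item There is an analytic vector field on a neighborhood of $0$, with linear part $A$, which has a sequence of hyperbolic cycles collapsing to $0$. Each of them has a neighborhood that meets no other cycle. They are attracting if $A$ has no eigenvalue with positive real part.
\end{enumerate}
\end{theorem}

No cycle in case (ii) or (iii) is a limit cycle. Hence the two theorems give:

\begin{corollary}\label{cor:iff}
For a real square matrix $A$ with a non-zero imaginary eigenvalue, the following are equivalent:
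\begin{enumerate}[(1)]
\item Every analytic germ with linear part $A$ has Dulac's property.
\item Every polynomial germ with linear part $A$ and an isolated singularity has Dulac's property.
\item The center space of $A$ has dimension at most three.
\end{enumerate}
\end{corollary}

Linear parts whose only eigenvalue on the imaginary axis is $0$ are not treated here. They include the difficult cases of the planar problem.

Let us compare these statements with earlier work. The case $c=2$ of Theorem~\ref{th:main} is classical; see Aulbach \cite{Aul}. For $n=c=3$, Dumortier \cite{Dum} described the trajectories under conditions that exclude cycles. For $n=3$ and an isolated singularity, the alternative (i)--(ii), with subanalytic surfaces, is the theorem of \cite{CMS}. Three-dimensional Hopf singularities are also studied in Mart\'in Vega's thesis \cite{MV}. We have not consulted its full text, and we claim no priority for the alternative (i)--(iii) when $n=3$. The case $n>3$ does not follow from these results by restriction, because center manifolds need not be analytic.

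Analytic sets of periodic solutions such as $X$ go back to Bruno \cite{Bru}. Mart\'in-Vega and Panazzolo \cite{MP} proved the analyticity of Bruno's ideal for logarithmic vector fields under an arithmetic condition. Item (a) belongs to this circle of ideas; the substance of Theorem~\ref{th:main} is that $X$ contains all the limit sets. Concerning Theorem~\ref{th:counter}, Bobie\'nski and \.Zo\l\k{a}dek \cite{BZ} gave a polynomial vector field in higher dimension with infinitely many limit cycles. Their cycles accumulate on a separatrix loop and do not collapse to a point.

\medskip

We now describe the proofs and the plan of the paper. We use no blowing-ups.

In section~\ref{sec:coord}, the Lyapunov--Schmidt reduction with circle symmetry (cf.\ \cite[Ch.~VIII]{GS}) produces an analytic planar vector field. We show that it gives the displacement after one turn on a center manifold, up to a small \emph{relative} error. In section~\ref{sec:plane} we prove that approximate orbits of this kind converge. The first step is an index argument on polygons, which we borrow from Bonatti \cite{Bon} and Bonatti--Kolev \cite{BK}. Theorem~\ref{th:main} follows in section~\ref{sec:proof}.

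Section~\ref{sec:models} reduces Theorem~\ref{th:counter} to three linear parts in $\R^4$. In section~\ref{sec:poly} we obtain the polynomial examples by breaking resonant tori, in the manner of Poincar\'e and Birkhoff--Lewis \cite{BL}. We use analyticity in a parameter to break infinitely many tori at once; compare \cite{AMS}. In section~\ref{sec:sinks} we insert attracting cycles, one at a time, by holomorphic gluing. The tool is a variant of Forstneri\v c's splitting lemma \cite{For}.

\section{Adapted coordinates and displacement after one turn}\label{sec:coord}

Let $\xi\in\HH^n_c$ with $c\le3$. After rescaling time, we assume that $b=1$. Choose linear coordinates $x=(a,v)$, with $a=(w,z)\in\C\times\R^{c-2}=\R^c$, in which
$$A:=D\xi(0)=\operatorname{diag}(J,B),\qquad Ja=(iw,0),$$
and $B$ has no eigenvalue on the imaginary axis.

\subsection{The reduced vector field}

\begin{proposition}\label{prop:LS}
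There are real convergent series $T,R,Z$ in $(|w|^2,z)$ and an analytic map $\Phi(a)=(a,0)+O(|a|^2)$ such that $T(0)=1$, the map $G(a):=(wR,Z)$ is $O(|a|^2)$, and
\begin{equation}\label{eq:LS}
\xi(\Phi(a))=T\,D\Phi(a)Ja+(G(a),0).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal B^k$ be the Banach space of $C^k$ maps $u=(u_a,u_v):\R/2\pi\mathbb Z\to\R^n$. Put
$$\Pi u=\frac1{2\pi}\int_0^{2\pi}e^{-tJ}u_a(t)\,dt,\qquad e_a(t)=(e^{tJ}a,0).$$
The operator $A-d/dt$ vanishes on the loops $e_a$. It is an isomorphism from $\mathcal B^1\cap\ker\Pi$ onto $\mathcal B^0\cap\ker\Pi$. Indeed, $e^{2\pi B}-I$ is invertible, and the substitution $u_a=e^{tJ}\tilde u$ turns $J-d/dt$ into $-d/dt$ acting on functions of mean zero.

The map $(u,\tau)\mapsto\xi\circ u-\tau\dot u$ is analytic from a neighborhood of $(0,1)$ in $\mathcal B^1\times\R$ to $\mathcal B^0$. By the implicit function theorem, for $(a,\tau)$ near $(0,1)$ there are unique small $u=u(a,\tau)\in\mathcal B^1$ and $g=g(a,\tau)\in\R^c$ with
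\begin{equation}\label{eq:loop}
\Pi u=a,\qquad \xi\circ u-\tau\dot u=e_g .
\end{equation}
They depend analytically on $(a,\tau)$ and vanish for $a=0$. Differentiating at $a=0$ gives
$$u=e_a+O(|a|^2),\qquad g=(1-\tau)Ja+O(|a|^2).$$
By uniqueness, $u(e^{\theta J}a,\tau)(t)=u(a,\tau)(t+\theta)$ and $g(e^{\theta J}a,\tau)=e^{\theta J}g(a,\tau)$. Expanding in $w,\bar w,z,\tau-1$, we deduce that $g=(w(g_1+ig_2),g_3)$, where the $g_j$ are real analytic functions of $(|w|^2,z,\tau)$ and $g_2(0,0,\tau)=1-\tau$.

Let $\tau=T(|w|^2,z)$ be the solution of $g_2=0$. Define $R$, $Z$ and $\Phi(a)$ by substituting it in $g_1$, $g_3$ and $u(a,\tau)(0)$. Then $u(a,T)(t)=\Phi(e^{tJ}a)$, and \eqref{eq:loop} at $t=0$ is \eqref{eq:LS}.
\end{proof}

The coordinates of Theorem~\ref{th:main} are obtained by pulling back $\xi$ by the map $(a,v)\mapsto\Phi(a)+(0,v)$, which is tangent to the identity. In these \emph{adapted coordinates} the linear part is still $A$, and \eqref{eq:LS} becomes
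\begin{equation}\label{eq:adapted}
\xi(a,0)=(TJa+G(a),0)+O(|a|\,|G(a)|).
\end{equation}

\subsection{Displacement on a center manifold}

We use two standard facts (see \cite{Van}). First, there is a locally invariant manifold $W^c=\{v=h(a)\}$, where $h$ is $C^2$, $h(0)=0$ and $Dh(0)=0$. Second, if a solution $x(t)$ stays in a sufficiently small neighborhood of $0$ for $t\ge0$, then there is a solution $y(t)$ in $W^c$, defined for large $t$, with $x(t)-y(t)\to0$.

Let $\varphi^t$ be the flow of $\xi$ in adapted coordinates.

\begin{lemma}\label{lem:disp}
For $x=(a,v)\in W^c$ near $0$, put $(a',v')=\varphi^{\tau}(x)$, where $\tau=2\pi/T$ and $T$ is evaluated at $a$. Then
$$v=O(|x|\,|G(a)|),\qquad a'=a+2\pi G(a)+O(|x|\,|G(a)|).$$
\end{lemma}

\begin{proof}
Write $G=G(a)$, $\gamma(t)=(e^{tTJ}a,0)$ and $d(t)=\varphi^t(x)-\gamma(t)$. For $0\le t\le\tau$, both $\gamma(t)$ and $\varphi^t(x)$ are $O(|x|)$. By \eqref{eq:adapted} and the rotational symmetry of $T$ and $G$,
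$$\dot d=Ad+(e^{tTJ}G,0)+O\big(|x|(|d|+|G|)\big),\qquad d(0)=(0,v).$$
Gronwall's inequality gives $d=O(|G|+|v|)$. Since $T=1+O(|x|)$ and $\gamma(\tau)=\gamma(0)$, variation of constants then yields
\begin{equation}\label{eq:disp}
(a'-a,\ v'-v)=\big(2\pi G,\ (e^{2\pi B}-I)v\big)+O\big(|x|(|G|+|v|)\big).
\end{equation}
Both points lie on $W^c$, so $v'-v=O(|x|\,|a'-a|)=O(|x|(|G|+|v|))$. As $e^{2\pi B}-I$ is invertible, \eqref{eq:disp} gives $v=O(|x|(|G|+|v|))$. For small $x$ this is the first estimate. The second one now follows from \eqref{eq:disp}.
\end{proof}

\section{Approximate orbits in a half-plane}\label{sec:plane}

Denote by $\Delta_\delta$ the closed half-disc $\{(\rho,z):\rho\ge0,\ \rho^2+z^2\le\delta^2\}$.

\begin{proposition}\label{prop:plane}
Let $V$ be an analytic vector field near $0\in\R^2$ with $V(0)=0$ and $DV(0)=0$. If $\delta$ is small enough, every sequence $(p_k)_{k\ge0}$ in $\Delta=\Delta_\delta$ such that
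\begin{equation}\label{eq:approx}
|p_{k+1}-p_k-V(p_k)|\le\tfrac1{10}|V(p_k)|\qquad(k\ge0)
\end{equation}
converges to a zero of $V$.
\end{proposition}

\begin{proof}
If $V(p_k)=0$ for some $k$, the sequence is constant from there on. So we assume that $V\not\equiv0$ and that no $V(p_k)$ vanishes.

Choose $\delta$ so that $\|DV\|\le1/10$ on $\Delta$. By the local structure of real analytic curves, we may also assume that the zero set $N$ of $V$ in $\Delta$ consists of $0$ and finitely many arcs joining $0$ to the circle $|p|=\delta$. Outside $0$, these arcs are regular analytic and pairwise disjoint, and each lies in $\{\rho>0\}$ or in $\{\rho=0\}$. Each meets every circle $|p|=t\le\delta$ exactly once.

Call an oriented segment $[p,p']\subset\Delta$ \emph{good} if $V(p)\ne0$ and $|p'-p-V(p)|\le\frac15|V(p)|$. At each point $x$ of a good segment we have $|V(x)-V(p)|\le\frac3{25}|V(p)|$. Hence $V(x)\ne0$, and the angle between $V(x)$ and $p'-p$ is at most $\arcsin\frac15+\arcsin\frac3{25}<\pi/6$. All the segments $[p_k,p_{k+1}]$ are good. Let $\mathcal P$ be the polygonal path that they form.

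\smallskip
\emph{Step 1: every accumulation point of $(p_k)$ lies in $N$.} Suppose that $q\notin N$ is an accumulation point. Choose $l>k+1$ with $p_k$ and $p_l$ so close to $q$ that $[p_l,p_{k+1}]$ is good. Then $p_{k+1},\dots,p_l,p_{k+1}$ is a closed polygon with good sides.

After subdivision at all vertices and crossings, it becomes a closed walk in a finite plane graph. No edge is travelled in both directions, because the direction of travel makes an acute angle with $V$. A shortest closed subwalk is therefore a Jordan polygon $\Gamma$. It avoids $N$, and $V$ makes an angle less than $\pi/6$ with each of its sides. Rounding the corners and applying the theorem of turning tangents, we see that $V$ has index $1$ along $\Gamma$. So $V$ vanishes at some point of the bounded component $D$ of $\R^2\setminus\Gamma$.

Since $\Delta$ is convex and $D$ is open, $D\subset\Delta\cap\{\rho>0\}$. Thus $0\notin D$. The arc of $N$ joining our zero to $0$ must then meet $\Gamma$, a contradiction.

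\smallskip
\emph{Step 2: there is only one accumulation point.} By Step 1, $|p_{k+1}-p_k|\to0$. Hence $(p_k)$ and $\mathcal P$ have the same accumulation set $K$, which is a compact connected subset of $N$. Suppose that $K$ is not a point. Then it contains an open subarc of one of the arcs $L$ of $N$.

At a generic point $q$ of this subarc there are centered analytic coordinates $(x_1,x_2)$ in which $L=\{x_2=0\}$ and $V=x_2^m\tilde V$, with $\tilde V(q)\ne0$. The arc $L$ either lies in the boundary of $\Delta$ or separates $\Delta$, and $\mathcal P$ does not meet it. So we may assume that, near $q$, the path $\mathcal P$ lies in $\{x_2>0\}$.

Take a box $O=\{|x_1|\le\eps,\ |x_2|\le\eps\}$ on which $\tilde V$ makes an angle less than $\pi/6$ with $\tilde V(q)$. Angles and chords always refer to the original Euclidean structure. We take $\eps$ so small that $N\cap O=L\cap O$, and that $K$ contains a neighborhood in $L$ of this arc. Let $q_\pm=(\pm\eps,0)$ be its endpoints. Every oriented chord of a subpath of $\mathcal P$ contained in $O$ belongs to the closed convex cone $\Sigma$ of half-angle $\pi/3$ around $\tilde V(q)$.

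Since $N$ is a tree, removing the open arc between $q_-$ and $q_+$ leaves two disjoint compact sets. Therefore $x_1$ extends to a continuous function $f$ on a neighborhood of $N$ which takes only the values $\pm\eps$ outside $O$. The path $\mathcal P$ eventually stays in this neighborhood, and $f$ takes both values $\pm\eps$ on it at arbitrarily late times. So there are arbitrarily late subpaths in $O$ going from $x_1=-\eps$ to $x_1=\eps$, and others going the opposite way. As $\mathcal P$ approaches $N$, their chords tend to $q_+-q_-$ and $q_--q_+$ respectively. Both vectors lie in $\Sigma$, which is impossible.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We work in adapted coordinates, so that $X=\{v=0,\ G(a)=0\}$. Item (a) follows from \eqref{eq:adapted}.

\smallskip
\emph{Item (b).} It suffices to treat positive half-trajectories: replacing $\xi$ by $-\xi$ and $w$ by $\bar w$ preserves $X$ and the form of \eqref{eq:adapted}. By the second fact on center manifolds, we may assume that the half-trajectory lies in $W^c\cap2U$.

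Starting from a point $x_0$ on it, define $x_k=(a_k,v_k)$ by iterating the map of Lemma~\ref{lem:disp}. Put
$$p(a)=(|w|,z),\qquad V(\rho,z)=2\pi\big(\rho R(\rho^2,z),\,Z(\rho^2,z)\big),$$
where both second components are $0$ if $c=2$. We have $V(0)=0$ and $DV(0)=0$. The map $p$ is $1$-Lipschitz. Since $R$ is real and small,
$$p(a+2\pi G(a))=p(a)+V(p(a)),\qquad |V(p(a))|=2\pi|G(a)|.$$
By Lemma~\ref{lem:disp}, if $U$ is small then the sequence $p_k=p(a_k)$ lies in $\Delta$ and satisfies \eqref{eq:approx}. So it converges to a zero $q$ of $V$. Then $G(a_k)\to0$, and the same lemma gives $v_k\to0$.

Thus $x_k$ approaches the set $\{v=0,\ p(a)=q\}$, which is one cycle or one singular point of $X$. This set is compact and invariant, and the time from $x_k$ to $x_{k+1}$ is close to $2\pi$. Hence the whole half-trajectory approaches it. The $\omega$-limit set, being non-empty and invariant, equals it.

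\smallskip
\emph{Item (c).} A cycle or a singular point in $U$ is its own $\omega$-limit set, so it lies in $X$. Since $U$ is invariant under rotation of $w$, item (a) gives the formula for $\CC_U(\xi)$.

If $c=2$, then either $R\equiv0$ and we are in case (ii) with $r=1$, or $X\cap U=\{0\}$. Let $c=3$. If $R\equiv Z\equiv0$, we are in case (iii). Otherwise $\{V=0,\ \rho>0\}$ is, near $0$, a finite and possibly empty union of disjoint regular half-branches of an analytic curve. The distance to $0$ is strictly monotone along each of them. Their surfaces of revolution, intersected with $U$, are the connected components of the semianalytic set $\CC_U(\xi)$, and they have the properties in (ii).

\smallskip
\emph{Item (d).} In case (iii) the singularity is not isolated. If $c=2$, then $\mu=1$ and $r\le1$. Let $c=3$ and return to the linear coordinates of Proposition~\ref{prop:LS}. By \eqref{eq:LS},
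$$\xi(\Phi(0,z))=(0,Z(0,z),0).$$
The $n-1$ real components of $\xi$ along $w$ and $v$ have independent differentials at $0$. So they generate the ideal of the regular curve $z\mapsto\Phi(0,z)$. It follows that $\mu=\operatorname{ord}_zZ(0,z)$, which is finite because the singularity is isolated. By the Weierstrass preparation theorem, $Z(\rho^2,\cdot)$ has at most $\mu$ small zeros for each small $\rho>0$. Each of the $r$ half-branches provides one, so $r\le\mu$. \qed

\section{Integrable models in dimension four}\label{sec:models}

We turn to Theorem~\ref{th:counter}. Again we assume that $b=1$.

\subsection{Reduction to $\R^4$}

\begin{lemma}\label{lem:red}
It is enough to prove Theorem~\ref{th:counter} for $n=c=4$.
\end{lemma}

\begin{proof}
Take an $A$-invariant plane with eigenvalues $\pm i$. The quotient of the center space by this plane has dimension at least $2$, so it contains an invariant plane. Its preimage $E$ is an invariant subspace of dimension $4$. In linear coordinates $(x,x')$ with $E=\{x'=0\}$, write $A(x,x')=(A_1x+A_2x',A_3x')$. Given a vector field $\xi$ on $E$ with linear part $A_1$, consider the system
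$$\dot x=\xi(x)+A_2x',\qquad \dot x'=A_3x'-(|x|^2+|x'|^2)\,x'.$$
It has linear part $A$, and it is polynomial if $\xi$ is.

Suppose that a periodic or constant solution has $x'\not\equiv0$. Solving the second equation, we find that the mean value of $|x|^2+|x'|^2$, which is positive, is the real part of an eigenvalue of $A_3$. This cannot happen in a small ball. So all cycles and singular points in such a ball lie in $E$.

Along a cycle in $E$ of period $\tau$, the additional multipliers are $\exp(\tau\kappa-\int_0^\tau|x|^2dt)$, where $\kappa$ runs over the eigenvalues of $A_3$. For small cycles their moduli are different from $1$, and less than $1$ when $\Re\kappa\le0$. Finally, a cycle which is attracting in $E$ has a neighborhood meeting no other cycle of $E$.
\end{proof}

\subsection{The three models}

Let $n=c=4$. By the real Jordan form, $A$ is conjugate to the linear part of one of the following vector fields $\xi_0$, where $w_j\in\C$, $u_j\in\R$ and $\omega\ge0$:
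$$
\begin{array}{lll}
\mathrm{(A)}&\dot w_1=iw_1,\quad \dot w_2=i(\omega+s)w_2,& s=|w_1|^2+|w_2|^2;\\[2pt]
\mathrm{(B)}&\dot w_1=iw_1,\quad \dot u_1=u_2,\quad \dot u_2=-su_1,& s=|w_1|^2;\\[2pt]
\mathrm{(C)}&\dot w_1=iw_1+w_2,\quad \dot w_2=iw_2-sw_1,\qquad& s=\Im(\bar w_1w_2).
\end{array}
$$
In each case the quadratic form $s$ is a first integral. On $\{s>0\}$ define coordinates $\zeta=(\zeta_1,\zeta_2)\in\C^2$ by
$$\mathrm{(A)}\ \ \zeta=(w_1,w_2),\qquad \mathrm{(B)}\ \ \zeta=(w_1,\,u_2+i\sqrt s\,u_1),\qquad \mathrm{(C)}\ \ \zeta_{1,2}=\frac{w_2\pm i\sqrt s\,w_1}{2s^{1/4}}.$$
Write $\zeta_j=\sqrt{I_j}\,e^{i\theta_j}$. The fields $\Theta_j=\partial/\partial\theta_j$ and $E_j=2I_j\,\partial/\partial I_j$ are linear in $\zeta$. A direct computation gives
\begin{equation}\label{eq:model}
s=I_1+\epsilon I_2,\qquad \xi_0=\Lambda_0+\nu(s)\Lambda,
\end{equation}
with the following data:
$$
\begin{array}{c|cccc}
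&\epsilon&\nu(s)&\Lambda_0&\Lambda\\\hline
\mathrm{(A)}&1&\omega+s&\Theta_1&\Theta_2\\
\mathrm{(B)}&0&\sqrt s&\Theta_1&\Theta_2\\
\mathrm{(C)}&-1&\sqrt s&\Theta_1+\Theta_2&\Theta_1-\Theta_2
\end{array}
$$

\section{Polynomial counterexamples}\label{sec:poly}

\subsection{Breaking resonant tori}

Let $\omega\in\R$. For $(\theta,\phi)\in\mathbb T^2=(\R/2\pi\mathbb Z)^2$ and $0<r<r_0$, consider the system
\begin{equation}\label{eq:twist}
\frac{d\phi}{d\theta}=\omega+r+\lambda r^3f_1,\qquad \frac{dr}{d\theta}=\lambda r^4f_2 .
\end{equation}
We assume that $f_1,f_2$ are analytic functions of $(\theta,\phi,\sqrt r,\lambda)\in\mathbb T^2\times[0,\sqrt{r_0}]\times[-1,1]$, and that $f_1$ is even and $f_2$ is odd under $(\theta,\phi)\mapsto(-\theta,-\phi)$. For an integer $q\ge1$, let $p$ be the integer such that $\varrho_q:=p-q\omega\in[1,2)$. For large $q$ put
$$\mathcal M_q(\psi)=\int_0^{2\pi}f_2\Big(qt,\ \psi+pt,\ \sqrt{\varrho_q/q},\ 0\Big)\,dt .$$

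\begin{lemma}\label{lem:twist}
Suppose that $\mathcal M_q\not\equiv0$ for infinitely many $q$. Then, for all $\lambda\in[-1,1]$ outside a countable set, \eqref{eq:twist} has a sequence of limit cycles on which $r$ tends uniformly to $0$.
\end{lemma}

\begin{proof}
The substitution $\theta=qt$, $\phi=\psi+pt$, $r=\varrho/q$ gives
\begin{equation}\label{eq:scaled}
\dot\psi=\varrho-\varrho_q+\lambda q^{-2}\varrho^3f_1,\qquad \dot\varrho=\lambda q^{-2}\varrho^4f_2 .
\end{equation}
Let $P$ be the map from time $0$ to time $2\pi$, defined on $\R\times[\frac12,3]$. Uniformly in $\lambda$, it is $O(q^{-2})$-close in the $C^1$ norm to $(\psi,\varrho)\mapsto(\psi+2\pi(\varrho-\varrho_q),\varrho)$. Hence, for large $q$ and $|\psi'-\psi|\le1$, there are unique numbers $\varrho^\pm=\varrho^\pm(\psi,\psi')$ with $P(\psi,\varrho^-)=(\psi',\varrho^+)$. They are analytic in $(\psi,\psi',\lambda)$ and $C^1$-close to $\varrho_q+(\psi'-\psi)/2\pi$. In particular,
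\begin{equation}\label{eq:mono}
\partial\varrho^-/\partial\psi'>0,\qquad \partial\varrho^+/\partial\psi<0 .
\end{equation}

Put $M(\psi)=\varrho^+(\psi,\psi)-\varrho^-(\psi,\psi)$, a $2\pi$-periodic function. By the parity assumption, if $(\psi(t),\varrho(t))$ solves \eqref{eq:scaled}, then so does $(-\psi(2\pi-t),\varrho(2\pi-t))$. Thus $\varrho^+(\psi,\psi')=\varrho^-(-\psi',-\psi)$, and $M$ is odd. Integrating the second equation of \eqref{eq:scaled}, we get
$$\partial_\lambda M|_{\lambda=0}=q^{-2}\varrho_q^4\,\mathcal M_q .$$
So, if $\mathcal M_q\not\equiv0$, there are only finitely many $\lambda\in[-1,1]$ for which $M\equiv0$. Fix $\lambda$ outside the union of these finite sets.

For each large $q$ with $\mathcal M_q\not\equiv0$, the function $M$ is analytic, periodic, odd and not identically zero. It therefore has an isolated zero $\psi_*$ at which it changes sign from negative to positive. This gives a fixed point of $P$, and hence a cycle $\gamma$ of \eqref{eq:twist} on which $r=O(1/q)$.

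A cycle contained in a thin tubular neighborhood of $\gamma$ gives a periodic orbit $(\psi_j,\varrho_j)$ of $P$, all of whose points are close to the fixed point. If $\psi_j$ is the largest of its angles, then \eqref{eq:mono} gives
$$\varrho^+(\psi_j,\psi_j)\le\varrho^+(\psi_{j-1},\psi_j)=\varrho^-(\psi_j,\psi_{j+1})\le\varrho^-(\psi_j,\psi_j).$$
So $M(\psi_j)\le0$, that is, $\psi_j\le\psi_*$. In the same way, the smallest angle is at least $\psi_*$. The orbit is thus the fixed point, and $\gamma$ is a limit cycle.
\end{proof}

\subsection{Proof of Theorem~\ref{th:counter}(1) in case (B)}

Write $w_1=x+iy$ and put
$$H=\frac{u_2^2}2+\frac{u_1^4}4-\frac{x^2+y^2}2+\lambda xu_1^4,\qquad
\xi=H_y\partial_x-H_x\partial_y+H_{u_2}\partial_{u_1}-H_{u_1}\partial_{u_2}-H\nabla H .$$
This polynomial vector field has the linear part of (B). The singularity is isolated, because $|\xi|\ge|\nabla H|$ and $\nabla H$ has an isolated zero. Since $\xi(H)=-H|\nabla H|^2$, all cycles lie in $\{H=0\}$, where $\xi$ is Hamiltonian.

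Let $\chi(\phi)$ be an even solution of $\chi''=-\chi^3$ with minimal period $2\pi$, which exists by scaling. Let $h_0=\chi'^2/2+\chi^4/4$ be its energy. Put $(u_1,u_2)=(r\chi(\phi),r^2\chi'(\phi))$ and $w_1=\rho e^{i\theta}$. Then $du_1\wedge du_2=4h_0r^2\,d\phi\wedge dr$. The set $\{H=0\}\setminus\{0\}$ is the graph
$$\rho=r^2\Big(\lambda r^2\chi^4\cos\theta+\sqrt{2h_0+\lambda^2r^4\chi^8\cos^2\theta}\Big),\qquad r>0,$$
and on it $\dot\theta=1+O(r^2)$. With $\theta$ as time, the motion of $(u_1,u_2)$ on this graph has the Hamiltonian
$$K=\rho^2/2=h_0r^4+\lambda r^6K_1,\qquad K_1=r^{-2}\rho\,\chi^4\cos\theta .$$
That is, $d\phi/d\theta=K_r/(4h_0r^2)$ and $dr/d\theta=-K_\phi/(4h_0r^2)$. The function $K_1$ is analytic at $r=0$ and even in $(\theta,\phi)$. So we have a system \eqref{eq:twist} with $\omega=0$ and $p=1$. For $\lambda=0$, the function $f_2$ is a non-zero constant times $(\chi^4)'(\phi)\cos\theta$.

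Consequently, $\mathcal M_q\not\equiv0$ whenever the $q$-th Fourier coefficient of $g=\chi^4$ is non-zero. This happens for infinitely many $q$. Indeed, $g'^4=256\,g^3(2h_0-g/2)^2$, so if $g$ were a trigonometric polynomial of degree $d\geq 1$ we would have $4d=5d$. Lemma~\ref{lem:twist} provides limit cycles of $\xi|_{\{H=0\}}$ collapsing to $0$, and they are limit cycles of $\xi$.

\subsection{Proof of Theorem~\ref{th:counter}(1) in cases (A) and (C)}

Define a polynomial $h$, a complex linear form $\ell$ and a linear vector field $\mathcal E$ by
$$
\begin{array}{llll}
\mathrm{(A)}& h=|w_1|^2-|w_2|^2,&\ell=w_1+w_2,&\mathcal E=(w_1,w_2);\\[2pt]
\mathrm{(C)}& h=(|w_2|^2+s|w_1|^2)^2-16s^3,\quad&\ell=w_2,&\mathcal E=(w_1,3w_2).
\end{array}
$$
Put
$$g=\Im\frac1{(1-2\ell)(1-\bar\ell)}=\frac1{2i}\sum_{j,k\ge0}(2^j-2^k)\,\ell^j\bar\ell^k,\qquad
\xi=\xi_0+\lambda s^4g\,\mathcal E-sh\nabla h .$$
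The product of $\xi$ by $|1-2\ell|^2|1-\ell|^2$ is polynomial, and it has the same linear part and the same trajectories near $0$. So it suffices to study $\xi$. Its singularity is isolated, because $\xi=\xi_0+O(|w|^4)$ and $|\xi_0|\ge|w|^3$ near $0$.

The set $\Sigma=\{h=0,\ s>0\}$ is given by $I_1=I_2=s/2$ in case (A), and by $I_1=3s/2$, $I_2=s/2$ in case (C). It is a family of tori that collapse to $0$ as $s\to0$, and $\nabla h\ne0$ on it. Let $\tilde h=h/s$ in case (A) and $\tilde h=h/s^3$ in case (C). This is a first integral of both $\xi_0$ and $\mathcal E$, so
$$\xi(\tilde h)=-sh\,\langle\nabla h,\nabla\tilde h\rangle .$$
The scalar product is positive on $\Sigma$. Hence $\Sigma$ is invariant, and any cycle close enough to a compact subset of $\Sigma$ lies in $\Sigma$. Limit cycles of $\xi|_\Sigma$ are therefore limit cycles of $\xi$.

The field $\mathcal E$ is a positive constant multiple of $E_1+E_2$, so it does not move the angles $\theta_j$. In case (A), take $(\theta,\phi,r)=(\theta_1,\theta_2,s)$. In case (C), take $(\theta,\phi,r)=(\theta_2,\theta_1,2\sqrt s/(1-\sqrt s))$ and $\omega=1$. On $\Sigma$ we have
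$$\ell=c_1e^{i\theta}+c_2e^{i\phi},$$
where $c_1,c_2$ are analytic functions of $\sqrt r$, positive for $r>0$. Thus $\xi|_\Sigma$ gives a system \eqref{eq:twist} in which $f_1=0$ and $f_2$ is the product of $g$ by a function of $r$, positive for $r>0$.

For large $q$ we have $p>0$ and $p\ne q$. The coefficient of $e^{i(q\phi-p\theta)}$ in $\ell^j\bar\ell^k$ is non-negative. It is zero unless $j-k=q-p$, and it is positive for $(j,k)=(q,p)$. All the numbers $2^j-2^k$ with $j-k=q-p$ have the same sign. So this Fourier coefficient of $g$ is non-zero, and $\mathcal M_q\not\equiv0$. We conclude by Lemma~\ref{lem:twist}. \qed

\section{Attracting cycles by holomorphic gluing}\label{sec:sinks}

We now complexify $\R^4$ to $\C^4$, and we denote by $B_r$ the open ball of radius $r$ in $\C^4$. A holomorphic map is \emph{real} if its domain is invariant under conjugation and it commutes with conjugation. Let $\xi_0$ be any of the three models, and put $\TT=\{\Re s>0\}\subset\C^4$.

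The coordinates of section~\ref{sec:models} have the form $\zeta=L(s(x))x$. The $4\times4$ matrix $L(t)$ is holomorphic and invertible for $\Re t>0$, and for each $t$ it carries the quadratic form $s$ to $I_1+\epsilon I_2$. So these coordinates extend to a real biholomorphism from $\TT$ onto $\{\Re(I_1+\epsilon I_2)>0\}$, and \eqref{eq:model} holds there.

\subsection{A perturbation which is trivial away from one level of $s$}

\begin{lemma}\label{lem:local}
Let $W$ be an open neighborhood of $0$ in $\R^4$. There are arbitrarily small $\sigma>0$ for which there exist a real holomorphic vector field $F$ on $\TT$ and a closed curve $\Gamma\subset W\cap\{s=\sigma\}$ with the following properties.
\begin{enumerate}[(1)]
\item For every $\delta>0$, the curve $\Gamma$ is a hyperbolic attracting cycle of $\xi_0+\delta F$.
\item Let $O$ be a relatively compact open subset of $\TT^*=\TT\setminus\{s=\sigma\}$, invariant under conjugation. For small $\delta>0$ there are real holomorphic maps $\gamma_\delta$ on $O$, tending uniformly to $\id$ as $\delta\to0$, with $\gamma_\delta^*\xi_0=\xi_0+\delta F$.
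\end{enumerate}
\end{lemma}

\begin{proof}
In the original coordinates, the real circle $\{I_1=\sigma,\ I_2=0\}$ has size $O(\sigma^{1/4})$. Choose a small $\sigma$ with $\nu(\sigma)$ rational, and then a small $d>0$, so that the real torus $\{s=\sigma,\ I_2=d\}$ lies in $W$ and has $I_1>0$. Put
$$Q=\Lambda_0+\nu(\sigma)\Lambda,\qquad y=\nu(s)-\nu(\sigma),$$
so that $\xi_0=Q+y\Lambda$. The function $y$ has no zero on $\TT^*$.

The field $Q$ is a positive multiple of $p_1\Theta_1+p_2\Theta_2$, where $p_1,p_2$ are coprime positive integers. Let $m=m_1+im_2$ be the monomial $\zeta_1^{p_2}\bar\zeta_2^{p_1}$ or its conjugate, and let $\psi=\arg m$. We make the choice for which the non-zero integer $k=\Lambda(\psi)$ is positive. The real polynomials $m_1,m_2$ are first integrals of $Q$. Hence
$$F=m_1\Lambda+m_2\big(m_1E_1+(d-I_2)E_2\big)$$
commutes with $Q$. At real points with $I_1I_2\ne0$, the field $\xi_0+\delta F$ induces the system
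\begin{equation}\label{eq:reduced}
\dot I_1=2\delta m_1m_2I_1,\qquad \dot I_2=2\delta m_2I_2(d-I_2),\qquad \dot\psi=k(y+\delta m_1).
\end{equation}
Here $m_1=|m|\cos\psi$ and $m_2=|m|\sin\psi$, and $|m|$ depends only on $I=(I_1,I_2)$.

\smallskip
(1) The set $\Gamma=\{s=\sigma,\ I_2=d,\ \psi=\pi/2\}$ is a closed orbit of $Q$, and $\xi_0+\delta F=Q$ on it. It corresponds to an equilibrium of \eqref{eq:reduced} with characteristic polynomial
$$\big(t+2\delta|m|d\big)\big(t^2+k\delta|m|\,t+2k\delta|m|^2I_1\nu'(\sigma)\big).$$
As $\nu'(\sigma)>0$, all the roots have negative real part.

\smallskip
(2) Put $Y=y\Lambda+\delta F$ and $\tilde Y=Y/(y+\delta m_1)$. On compact subsets of $\TT^*$ we have $\tilde Y=\Lambda+O(\delta)$. The flow of $\Lambda$ is $2\pi$-periodic and preserves $\TT^*$. So the flow $\tilde\varphi^t$ of $\tilde Y$, for $t$ in a complex neighborhood of $[0,2\pi]$, is defined on any given compact subset of $\TT^*$ when $\delta$ is small. All the constructions below are understood in this sense.

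We claim that $\tilde\varphi^{2\pi}=\id$. At real points with $I_1I_2\ne0$, the angles $\theta_j$ move under $\tilde Y$ as they do under $\Lambda$. By \eqref{eq:reduced}, the motion under $\tilde Y$ satisfies
$$\dot\psi=k,\qquad \dot I=\delta\sin\psi\;f(I,\cos\psi,\delta),$$
with $f$ analytic. Hence $I(t)=\mathcal I(\cos\psi(t))$, where $\mathcal I$ solves $\mathcal I'(u)=-\delta f(\mathcal I,u,\delta)/k$. For small $\delta$ this solution exists on $[-1,1]$, so the claim holds at such points. The Taylor coefficients in $\delta$ of $\tilde\varphi^{2\pi}-\id$ are thus holomorphic on $\TT^*$ and vanish on a non-empty open subset of $\R^4$. Moreover $\TT^*$ is connected: it is the image, under $(t,x)\mapsto\sqrt t\,x$, of the product of a punctured half-plane and the connected quadric $\{s=1\}$. The claim follows.

Define $y_\delta$ by
$$\frac1{y_\delta}=\frac1{2\pi}\int_0^{2\pi}\frac{dt}{(y+\delta m_1)\circ\tilde\varphi^t}.$$
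It is a first integral of $Y$ and $Q$, and it tends to $y$ as $\delta\to0$. The field $\Lambda'=Y/y_\delta$ tends to $\Lambda$ and commutes with $Q$. Its flow is $2\pi$-periodic, by the choice of $y_\delta$. In the coordinates $\zeta$, consider Bochner's average
$$\chi=\frac1{2\pi}\int_0^{2\pi}e^{-t\Lambda}\circ\exp(t\Lambda')\,dt .$$
It tends to $\id$, and it satisfies $\chi^*\Lambda=\Lambda'$ and $\chi^*Q=Q$. Finally, set
$$s_\delta=\nu^{-1}\big(\nu(\sigma)+y_\delta\big),\qquad \gamma_\delta=\Big(\frac{s_\delta}{s\circ\chi}\Big)^{1/2}\chi .$$
The scalar factor tends to $1$ and is a first integral of $\Lambda'$ and $Q$. Since $\Lambda$ and $Q$ are linear, we still have $\gamma_\delta^*\Lambda=\Lambda'$ and $\gamma_\delta^*Q=Q$. Since $s$ is quadratic, $s\circ\gamma_\delta=s_\delta$, and so $y\circ\gamma_\delta=y_\delta$. Therefore $\gamma_\delta^*\xi_0=Q+y_\delta\Lambda'=\xi_0+\delta F$. All these maps are real.
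\end{proof}

\subsection{A splitting lemma}

The next lemma is a version of \cite[Theorem~4.1]{For} with a reality condition and a prescribed jet. We include a proof. It uses the theorem of Henkin and Grauert--Lieb (see \cite[Ch.~16]{Rud}): on a ball, every smooth bounded $\bar\partial$-closed $(0,1)$-form $\eta$ equals $\bar\partial u$ for some $u$ with $\sup|u|\le C\sup|\eta|$. By scaling, $C$ is uniform for bounded radii.

\begin{lemma}\label{lem:split}
Let $0<r'<r$, and let $\lambda:B_r\to\R$ be a Lipschitz function, invariant under conjugation, with $\lambda(0)>4$. Let $\gamma:B_r\cap\{1<\lambda<4\}\to\C^4$ be real holomorphic, with $\eps=\sup|\gamma-\id|$ small enough. Then there are real injective holomorphic maps $\alpha$ on $B_{r'}\cap\{\lambda>2\}$ and $\beta$ on $B_{r'}\cap\{\lambda<3\}$, both $O(\eps)$-close to $\id$ in the $C^1$ norm, such that $\alpha(x)=x+O(|x|^2)$ and $\gamma\circ\beta=\alpha$ on the common domain.
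\end{lemma}

\begin{proof}
For $0\le t\le1$, let $r_t=r-t(r-r')$ and
$$D_t^+=B_{r_t}\cap\{\lambda>1+t\},\qquad D_t^-=B_{r_t}\cap\{\lambda<4-t\},\qquad D_t=D_t^+\cap D_t^- .$$
There is $\kappa>0$ such that $D_t^\pm$ contains the $\kappa h$-neighborhood of $D_{t+h}^\pm$. The constants $C$ below do not depend on $t$, $h$ or $\gamma$.

Fix a smooth function $\chi$ with bounded differential, equal to $1$ where $\lambda\le2.1$ and to $0$ where $\lambda\ge2.9$. Given a bounded real holomorphic map $f$ on $D_t$, extend $f\,\bar\partial\chi$ by zero and solve $\bar\partial u=f\,\bar\partial\chi$ on $B_{r_t}$. The maps $f^+=\chi f-u$ and $f^-=(\chi-1)f-u$ are holomorphic on $D_t^+$ and $D_t^-$ respectively, and
$$f=f^+-f^-,\qquad \sup|f^\pm|\le C\sup|f| .$$
Average $f^\pm(x)$ with $\overline{f^\pm(\bar x)}$, and then subtract from both maps the $1$-jet of $f^+$ at $0$. This keeps the two properties, makes $f^\pm$ real, and gives $f^+=O(|x|^2)$.

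Set $t_0=0$, $h_j=2^{-j-2}$, $t_{j+1}=t_j+h_j$ and $\gamma_0=\gamma$. Suppose that $\gamma_j=\id+f$ is defined on $D_{t_j}$, with $\eps_j=\sup|f|\le4^{-j}\eps$. Put $\alpha_j=\id+f^+$ and $\beta_j=\id+f^-$. By Cauchy's estimates,
$$|\gamma_j\circ\beta_j-\alpha_j|=|f\circ\beta_j-f|\le C\eps_j^2/h_j\quad\text{on }D_{t_{j+1}} .$$
As $\eps_j/h_j$ is small, the contraction principle defines a real holomorphic map $\gamma_{j+1}$ on $D_{t_{j+1}}$ with $\gamma_j\circ\beta_j=\alpha_j\circ\gamma_{j+1}$ and $\eps_{j+1}\le C2^j\eps_j^2$. If $4C\eps\le1$, then $\eps_{j+1}\le4^{-j-1}\eps$, and the induction continues.

The maps $\alpha_j$ and $\beta_j$ send $D^+_{t_{j+1}}$ into $D^+_{t_j}$ and $D^-_{t_{j+1}}$ into $D^-_{t_j}$ respectively. So $\alpha_0\circ\dots\circ\alpha_j$ and $\beta_0\circ\dots\circ\beta_j$ are defined on $D^+_{1/2}$ and $D^-_{1/2}$, and they are within $C\eps$ of $\id$. On $D_{1/2}$ we have
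$$\gamma\circ\beta_0\circ\dots\circ\beta_j=\alpha_0\circ\dots\circ\alpha_j\circ\gamma_{j+1}.$$
By Montel's theorem, a subsequence gives limits $\alpha,\beta$ with $\gamma\circ\beta=\alpha$. Cauchy's estimates give the $C^1$ bounds on $D^\pm_{3/4}$. Two points of $D_1^\pm$ with the same image are $O(\eps)$-close, so these bounds imply injectivity on $D_1^\pm$.
\end{proof}

\subsection{Inserting one cycle}

\begin{definition}
A real holomorphic vector field $\xi$ on $B_r$ is \emph{admissible} if there are an open set $\Omega$ with $0\in\Omega\subset B_r$, a real injective holomorphic map $\Psi:\Omega\to\C^4$ with $\Psi(x)=x+O(|x|^2)$, and a number $\eta>0$, such that $\xi=\Psi^*\xi_0$ on $\Omega$ and the set $\{x\in\Omega:|s(\Psi(x))|\le\eta\}$ is closed in $B_r$.
\end{definition}

The model $\xi_0$ is admissible on every ball, and all admissible fields have linear part $A$.

\begin{proposition}\label{prop:insert}
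Let $\xi$ be admissible on $B_r$, let $0<r'<r$, and let $W$ be an open neighborhood of $0$ in $\R^4$. Then $\xi$ is a uniform limit on $B_{r'}$ of admissible vector fields having a hyperbolic attracting cycle in $W$.
\end{proposition}

\begin{proof}
Fix $r''\in(r',r)$. Apply Lemma~\ref{lem:local} to the neighborhood $\Psi(W\cap\Omega\cap B_{r'})$, with $\sigma<\eta/2$. Define
$$\lambda=\min\Big\{5,\ \frac6\sigma\,|s\circ\Psi-\sigma|\Big\}\ \text{ on }\Omega,\qquad \lambda=5\ \text{ on }B_r\setminus\Omega .$$
This function equals $5$ outside the closed set $\{|s\circ\Psi|\le\eta\}\subset\Omega$. So it is locally Lipschitz on $B_r$, and Lipschitz on $B_{r''}$. It also equals $5$ on the closed set $K=\{|s\circ\Psi|\le\sigma/6\}$, which contains $0$.

The set $\overline{B_{r''}}\cap\{\lambda\le4\}$ is a compact subset of $\Omega$, and $\Psi$ sends it into $\TT$. Its part where $\lambda\ge1$ is sent into $\TT^*$. Put $\xi_\delta=\xi+\delta\Psi^*F$ near this compact set. For small $\delta>0$, the map $\gamma=\Psi^{-1}\circ\gamma_\delta\circ\Psi$ is defined on $B_{r''}\cap\{1<\lambda<4\}$. It tends uniformly to $\id$, and $\gamma^*\xi=\xi_\delta$. Let $\alpha,\beta$ be given by Lemma~\ref{lem:split} for the radii $r'<r''$, and define
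$$\xi'=\alpha^*\xi\ \text{ on }B_{r'}\cap\{\lambda>2\},\qquad \xi'=\beta^*\xi_\delta\ \text{ on }B_{r'}\cap\{\lambda<3\}.$$
The two definitions agree on the overlap, because $\alpha^*\xi=\beta^*\gamma^*\xi$. So $\xi'$ is a real holomorphic vector field on $B_{r'}$, and it tends uniformly to $\xi$ as $\delta\to0$. For small $\delta$, the real curve $\beta^{-1}(\Psi^{-1}(\Gamma))$ lies in $W$ and is a hyperbolic attracting cycle of $\xi'$.

To see that $\xi'$ is admissible, take $\Omega'=\alpha^{-1}(\Omega)$, $\Psi'=\Psi\circ\alpha$ and $\eta'=\sigma/6$. The set $\{|s\circ\Psi'|\le\eta'\}=\alpha^{-1}(K)$ is closed in the domain of $\alpha$. For small $\delta$ it is contained in $\{\lambda\ge4\}$, so it is closed in $B_{r'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:counter}(2)}

Let $r_j=1+2^{-j}$, and start from $\xi_0$ on $B_{r_0}$. Proposition~\ref{prop:insert} gives, inductively, admissible fields $\xi_j$ on $B_{r_j}$ with a hyperbolic attracting cycle in $\R^4\cap B_{2^{-j}}$, for $j\ge1$.

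Such a cycle persists under $C^1$-small perturbations. By Cauchy's estimates, there is $\eps_j\in(0,1)$ such that every real holomorphic field within $\eps_j$ of $\xi_j$ on $B_1$ has a hyperbolic attracting cycle in $\R^4\cap B_{2^{-j}}$. We choose $\xi_{j+1}$ so that
$$\sup_{B_1}|\xi_{j+1}-\xi_j|\le2^{-j-1}\min\{\eps_1,\dots,\eps_j\}.$$
The limit $\xi$ is real holomorphic on $B_1$, has linear part $A$, and is within $\eps_j$ of $\xi_j$ for every $j$. Hence it has a hyperbolic attracting cycle in every neighborhood of $0\in\R^4$. By Lemma~\ref{lem:red}, this completes the proof. \qed

\end{document}
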